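\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Exact Sampling of Time-Reversed Queues\\ via a Killed Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchet and Wallwater on exact
simulation of the stationary single-server queue backwards in time. The
sampler terminates with probability one if the increments have a finite moment
of some order $\beta>1$, and its expected running time is finite if $\beta>2$.
It runs a rounded version of the random walk, reweighted at each step by a
power function. The weights add up to at most one, and the missing mass is used
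as a stopping probability. A single elementary inequality covers both finite
and infinite variance, and no normalizing constant has to be computed.
\end{abstract}

\section{Introduction}

Coupling From The Past \cite{PW96} produces samples from the stationary law of
a Markov chain without bias. On unbounded state spaces one usually turns to its
dominated version \cite{Ken98}, which needs a stationary upper bound that can
be generated backwards in time. The single-server queue often supplies this
bound, for instance for perpetuities \cite{BS11}, and the techniques for
reversing it are also the basis of exact samplers for multi-server queues
\cite{BDP18}.

Blanchet and Wallwater \cite{BW15} showed that the queue can be reversed under
moment assumptions alone. The contribution of the present paper is a simpler
proof of their main result (Theorem~2 of \cite{BW15}, which is
Theorem~\ref{thm:main} below), based on a different sampler. The proof uses
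only the law of large numbers, the Markov property, Wald's identity and
Taylor's formula.

The problem is as follows. Let $X,X_1,X_2,\ldots$ be independent and
identically distributed (IID) with distribution function $F$, and assume that
\begin{equation}\label{eq:moments}
EX=0\quad\text{and}\quad E|X|^{\beta}<\infty\quad\text{for some }\beta>1.
\end{equation}
Given $\mu>0$, put
\[
S_n(\mu)=X_1+\cdots+X_n-n\mu,\qquad
M_n=\max_{k\ge n}S_k(\mu)-S_n(\mu),\qquad n\ge0.
\]
These variables satisfy Lindley's recursion in reverse,
\begin{equation}\label{eq:lindley}
M_{n-1}=(M_n+X_n-\mu)^+,
\end{equation}
so $M_0,M_1,\ldots$ are the waiting times of a stationary queue, listed from
the present into the past. We want to sample $(S_k(\mu),M_k)$ up to a fixed
time, or up to the first idle time $N=\inf\{k\ge0:M_k=0\}$. The difficulty is
to decide, after finitely many operations, whether the walk will ever rise
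above a given level.

For light tails, Ensor and Glynn \cite{EG00} sample $M_0$ by exponential
tilting, and Blanchet and Sigman \cite{BS11} sample the whole sequence. Under
\eqref{eq:moments}, the method of \cite{BW15} guesses the dyadic interval that
contains the crossing time. It then mixes three proposal laws, one of which is
a truncated exponential tilt, and bounds a likelihood ratio for each. Further
arguments deal with infinite variance and with the normalizing constant of the
tilt. A similar dyadic randomization is used in \cite{BDL19} for nonlinear
boundaries.

Our strategy is to fix a function $v$ with $v=1$ on $[0,\infty)$ and
$v(-\infty)=0$ that is superharmonic for the walk below level $0$, and to
multiply the probability of each move $s\to s'$ by $v(s')/v(s)$. With the
remaining probability the walk is killed. Along a path from $0$ to the positive
half-line the factors cancel, so the path keeps its original probability. All
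other runs are killed in finite time. Being killed therefore has exactly the
probability of never crossing.

The ingredients have earlier sources. Reweighting by $v(s')/v(s)$ is Doob's
transform. Blanchet and Glynn \cite{BG08} use a normalized form of it, with $v$
an approximation of the crossing probability, for importance sampling of
heavy-tailed walks; see also \cite{BL12}. The closest work on exact sampling is
that of Dieker and Lagos \cite{DL17}. They ask when the kernel of \cite{BG08}
is a suitable proposal for Acceptance/Rejection, and find that for regularly
varying tails the answer depends on the tail index. Our $v$ is not an
approximation of the crossing probability, and needs no regularity of $F$.
Sampling sequentially in proportion to an upper bound, and rejecting with the
unused mass, is the principle of Huber's self-reducible Acceptance/Rejection
\cite{Hub06}. Power functions are standard Lyapunov functions \cite{MPW17}.
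Domination by a lattice walk comes from \cite[Section~5.2]{BW15}, and the use
of rejection to continue a walk conditioned to stay below a level comes from
\cite{BS11}. The decompositions at ladder times and at the maximum are
classical \cite{As03}. Everything that we need from these ideas is proved below.

Section~\ref{sec:blocks} cuts the path into independent blocks, describes the
procedure at a high level and states the theorem. Section~\ref{sec:max}
samples the first block. Section~\ref{sec:all} samples the remaining blocks and
proves the theorem. The inequality for $v$ is verified in the Appendix.

\section{Construction of $(S_n(\mu),M_n:n\ge0)$ via ``idle blocks''}
\label{sec:blocks}

By a change of units we may take $\mu=2$. Replacing $\beta$ by
$\min\{\beta,3\}$, we may also take $\beta\le3$. For an integer $b\ge1$, to be
chosen in Subsection~\ref{sub:b}, define
\[
\xi_k=\max\{\lceil X_k\rceil-2,\,-b\},\qquad R_n=\xi_1+\cdots+\xi_n,\qquad R_0=0,
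\]
and let $\xi$ be obtained from $X$ in the same way. Then
\begin{equation}\label{eq:round}
X-\mu\le\xi\le\max\{X-1,-b\}\qquad\text{and}\qquad|\xi|\le|X|+2 .
\end{equation}
For an integer $j\ge-b$, each of the events $\{\xi=j\}$ and $\{\xi>j\}$ says
that $X$ lies in an interval. Hence $p_j=P(\xi=j)$ and $P(\xi>j)$ are obtained
from at most two values of $F$.

Our choice of $b$ will give $E\xi<0$, so that $R_n\to-\infty$ almost surely. Let
\[
A=\{R_n\le0\text{ for all }n\},\qquad q=P(A).
\]
We have $q>0$, since otherwise the strong Markov property would make $R$ exceed
its previous maximum infinitely often.

A \emph{word} is a finite sequence $w=(j_1,\ldots,j_n)$ of integers
$j_i\ge-b$. Its weight is $p(w)=p_{j_1}\cdots p_{j_n}$ and its height is
$h(w)=j_1+\cdots+j_n$; the empty word has weight $1$ and height $0$. Call $w$
\emph{rising} if every shorter prefix has height less than $h(w)$. In
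particular the empty word is rising.

Let $\sigma\ge0$ be the first time at which $R$ attains its overall maximum,
and put $W=(\xi_1,\ldots,\xi_\sigma)$. This word is rising. For a rising word
$w$ of length $n$, the event $\{W=w\}$ occurs exactly when
$(\xi_1,\ldots,\xi_n)=w$ and $R_k\le R_n$ for all $k\ge n$. Therefore
\begin{equation}\label{eq:lawW}
P(W=w)=q\,p(w),
\end{equation}
and the sequence $\xi^*=(\xi_{\sigma+1},\xi_{\sigma+2},\ldots)$ is independent
of $W$ and has law $P(\,\cdot\mid A)$.

\begin{proposition}\label{prop:blocks}
Take $\xi$ independent of $W$. Then $P(\xi+h(W)\le0)=q$. Let $C_0,C_1,\ldots$
be independent words, where $C_0$ has the law of $W$ and each $C_i$, $i\ge1$,
has the law of the word $(\xi,W)$ given $\xi+h(W)\le0$. The concatenation
$C_0C_1C_2\cdots$ has the law of $(\xi_k:k\ge1)$. If $t$ is the time at which
one of the blocks $C_i$ ends, then the partial sums of the concatenation
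satisfy $R_k\le R_t$ for all $k\ge t$.
\end{proposition}

\begin{proof}
Apply the decomposition above to $(\xi_2,\xi_3,\ldots)$. This writes the whole
sequence as $(\xi_1,W',\xi')$ with three independent parts, where $W'$ has the
law of $W$ and $\xi'$ has law $P(\,\cdot\mid A)$. Since
$\max_{n\ge1}R_n=\xi_1+h(W')$, we have $A=\{\xi_1+h(W')\le0\}$. This gives the
first claim. As $A$ does not involve $\xi'$, it also shows that a sequence with
law $P(\,\cdot\mid A)$ is distributed as $C_1$ followed by an independent
sequence with law $P(\,\cdot\mid A)$.

Iterating, $(\xi_k:k\ge1)$ is distributed as $C_0\cdots C_n$ followed by an
independent copy of $\xi^*$, for every $n$. The word $C_0\cdots C_n$ has at
least $n$ letters, so the second claim follows. The last claim holds because
every prefix of $C_i$, $i\ge1$, has height at most $0$.
\end{proof}

By \eqref{eq:round}, $S_k(\mu)-S_t(\mu)\le R_k-R_t$ for $k\ge t$. So the queue
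is idle, $M_t=0$, at the end of every block. This suggests the following scheme.

\begin{procedure}[Block construction]\label{proc}
For $i=0,1,2,\ldots$ do the following.
\begin{enumerate}
\item Sample the block $C_i$.
\item For each of its letters $\xi_k=j$, draw $X_k$ independently from the law
of $X$ given $\xi=j$, and compute $S_k(\mu)$.
\item If the block ends at time $t$, set $M_t=0$ and apply \eqref{eq:lindley}
backwards through the block.
\end{enumerate}
\end{procedure}

The theorem of \cite{BW15} also concerns the ``milestone'' times used there.
Given $m>0$ and $L\ge1$, set $D_0=0$ and, for $j\ge1$,
\begin{align*}
D_j&=\inf\{n\ge D'_{j-1}:S_n(\mu)<S_{D_{j-1}}(\mu)-Lm\},\\
U_j&=\inf\{n\ge D_j:S_n(\mu)>S_{D_j}(\mu)+m\}.
\end{align*}
Here $D'_0=0$, and $D'_j$ equals $U_j$ if $U_j<\infty$ and $D_j$ otherwise. Our
sampler does not use these times, but it determines them.

We measure cost in \emph{function evaluations}, as in \cite{BW15}. One unit is
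charged for an elementary operation on real numbers, a value of $F$, a uniform
random number, or a draw of $X$ conditioned on an interval. The elementary
operations we use are arithmetic, comparison, rounding and powers, all of which
also occur in the algorithm of \cite{BW15}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:moments}. For every $n\ge0$, $m>0$ and $L\ge1$, one can sample
\[
(S_k(\mu),M_k:0\le k\le n),\qquad(D_j:0\le j\le n),\qquad(U_j:1\le j\le n)
\]
exactly and jointly, using an almost surely finite number of function
evaluations.

If $\beta>2$, then $(S_k(\mu),M_k:0\le k\le n)$ is sampled with an expected
number of function evaluations that is finite, and in fact $O(n+1)$. In this
case $EN<\infty$, and $(S_k(\mu),M_k:0\le k\le N)$ is also sampled at finite
expected cost.
\end{theorem}

\section{Sampling the lattice walk up to its maximum}\label{sec:max}

In this section we sample $W$. The main step concerns the first time
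$T=\inf\{n\ge1:R_n>0\}$ at which the lattice walk is positive. Note that
$P(T=\infty)=q$.

\subsection{The assumption on the parameter $b$, and a technical lemma}
\label{sub:b}

Put $\gamma=\beta-1\in(0,2]$. Let $B<\infty$ be any upper bound on
$E(|X|+2)^\beta$, and choose an integer
\begin{equation}\label{eq:b}
b\ge(50B/\gamma)^{2/\gamma}.
\end{equation}
Define
\[
v(s)=(1-s/b)^{-\gamma}\quad\text{for }s\le0,\qquad v(s)=1\quad\text{for }s>0.
\]

\begin{lemma}\label{lem:super}
Under \eqref{eq:b}, we have $E\xi<0$, and $Ev(s+\xi)\le v(s)$ for all $s\le0$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Sampling $Ber(P(T<\infty))$ jointly with $(\xi_1,\ldots,\xi_T)$
given $T<\infty$}

Call $w$ a \emph{ladder word} if $h(w)>0$ and every shorter prefix has height
at most $0$. For such a word, $P(T<\infty,(\xi_1,\ldots,\xi_T)=w)=p(w)$.

\begin{algorithm}[Killed walk]\label{alg:ladder}
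Start with $s=0$ and the empty word $w$. In each iteration, choose one of the
following outcomes.
\begin{itemize}
\item \emph{Step $j$}, for $j=-b,\ldots,-s$, with probability
$p_j\,v(s+j)/v(s)$. Append $j$ to $w$, replace $s$ by $s+j$, and continue.
\item \emph{Cross}, with probability $P(\xi>-s)/v(s)$. Append a draw of $\xi$
conditioned on $\xi>-s$, and return $w$.
\item \emph{Kill}, with the remaining probability. Return ``failure''.
\end{itemize}
To make the choice, draw a uniform number and add up the probabilities in the
order listed until their sum exceeds it.
\end{algorithm}

The probabilities of the steps and of crossing add up to $Ev(s+\xi)/v(s)$,
which is at most $1$ by Lemma~\ref{lem:super}. So the algorithm is well defined.

\begin{proposition}\label{prop:ladder}
Algorithm~\ref{alg:ladder} terminates almost surely. It returns each ladder
word $w$ with probability $p(w)$, and fails with probability $q$. If $\beta>2$,
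its expected cost is finite.
\end{proposition}

\begin{proof}
In state $s$, any given letter $j\ge-b$ is appended with probability
$p_j\,v(s+j)/v(s)$. This includes $j>-s$, where $v(s+j)=1$. Let
$w=(j_1,\ldots,j_n)$ have partial sums $s_0=0,s_1,\ldots,s_n$, with
$s_1,\ldots,s_{n-1}\le0$. The first $n$ iterations produce $w$ with probability
\begin{equation}\label{eq:telescope}
\prod_{i=1}^np_{j_i}\frac{v(s_i)}{v(s_{i-1})}=p(w)\,v(s_n).
\end{equation}
For a ladder word this equals $p(w)$.

Let $\zeta$ be the number of iterations. Summing \eqref{eq:telescope} over the
words of length $n$ whose partial sums are all at most $0$ gives
\begin{equation}\label{eq:life}
P(\zeta>n)=E[v(R_n);\,T>n].
\end{equation}
This tends to $0$, because $v\le1$ and $v(R_n)\to0$ almost surely. Hence the
algorithm terminates, and it fails with probability $1-P(T<\infty)=q$.

Now let $\beta>2$. The walk $R$ is transient, so $G=\sum_{n\ge0}P(R_n=0)$ is
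finite. By the Markov property at the first visit, the expected number of
visits to any integer $s$ is at most $G$. Since $\gamma>1$, \eqref{eq:life}
yields
\[
E\zeta\le\sum_{s\le0}v(s)\sum_{n\ge0}P(R_n=s)
\le G\sum_{x=0}^{\infty}(1+x/b)^{-\gamma}<\infty .
\]

It remains to count the probabilities that are computed, each at bounded cost.
An iteration that results in step $j$ computes $j+b+1$ of them. The last
iteration, started in state $s$, computes at most $b-s+2$. The steps taken
before it add up to this same $s$, so the total is at most
\[
s+(b+1)(\zeta-1)+(b-s+2)=(b+1)\zeta+1,
\]
which has finite mean.
\end{proof}

\subsection{Building $W$ from ladder words}

\begin{algorithm}[Sampling $W$]\label{alg:W}
Call Algorithm~\ref{alg:ladder} independently until it first fails. Return the
concatenation, possibly empty, of the words obtained.
\end{algorithm}

\begin{proposition}\label{prop:W}
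Algorithm~\ref{alg:W} terminates almost surely, and its output has the law of
$W$. If $\beta>2$, its expected cost is finite.
\end{proposition}

\begin{proof}
The number of calls is geometric with mean $1/q$. This gives termination and,
by Wald's identity, the claim about cost. A concatenation of ladder words is
rising. Conversely, a rising word $w$ is such a concatenation in exactly one
way: it must be cut wherever a partial sum exceeds all earlier ones, including
$0$. By Proposition~\ref{prop:ladder}, $w$ is therefore returned with
probability $p(w)\,q$, in agreement with \eqref{eq:lawW}.
\end{proof}

\section{From $W$ to $(S_k(\mu),M_k:k\ge0)$: Implementation of
Procedure~\ref{proc}}\label{sec:all}

Only Step 1 of Procedure~\ref{proc} needs explanation. The block $C_0$ is the
output of Algorithm~\ref{alg:W}. Each later block is obtained by
Acceptance/Rejection.

\begin{algorithm}[Sampling $C_i$ for $i\ge1$]\label{alg:C}
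Draw $\xi$, and independently obtain $W$ from Algorithm~\ref{alg:W}. If
$\xi+h(W)\le0$, return the word $(\xi,W)$. Otherwise start again.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:blocks} and~\ref{prop:W}, Algorithm~\ref{alg:C}
returns a word with the required law after a geometric number of trials with
mean $1/q$. Thus Step 1 of Procedure~\ref{proc} generates an IID sequence
$(\xi_k)$. Step 2 then generates an IID sequence $(X_k)$ with distribution $F$
whose rounded values are the $\xi_k$. If a block ends at time $t$, then
\begin{equation}\label{eq:idle}
S_k(\mu)\le S_t(\mu)\qquad\text{for all }k\ge t,
\end{equation}
by \eqref{eq:round} and Proposition~\ref{prop:blocks}. Hence $M_t=0$, and
Step 3 computes the true values of $M_k$. Each block takes finitely many
evaluations, and $C_0,\ldots,C_n$ cover the times $0,\ldots,n$.

The milestones are found in turn. Suppose that $D_{j-1}$ and $D'_{j-1}$ are
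known. Since $S_k(\mu)\to-\infty$, the time $D_j$ is reached after finitely
many blocks. Let $t\ge D_j$ be the end of a block. By \eqref{eq:idle}, either
$U_j\le t$ or $U_j=\infty$, so $U_j$ can be read off the path up to time $t$.
This proves the first part.

Let $\beta>2$. By Proposition~\ref{prop:W} and Wald's identity,
Algorithms~\ref{alg:W} and~\ref{alg:C} have finite expected cost. Every letter
takes at least one evaluation to generate, so the blocks have finite expected
length. Steps 2 and 3 have bounded cost per letter. Consequently each round of
Procedure~\ref{proc} has finite expected cost, and the rounds with $i\ge1$ are
identically distributed. The first $n+1$ rounds therefore have expected cost
$O(n+1)$.

Finally, the queue is idle at the end of $C_0$, so $N$ is at most the length of
$C_0$. Hence $EN<\infty$, and the first round alone yields
$(S_k(\mu),M_k:0\le k\le N)$.
\end{proof}

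\section{Conclusions}

Exact simulation of the time-reversed queue reduces to the inequality
$Ev(s+\xi)\le v(s)$. The sampler terminates because $v$ vanishes at $-\infty$,
and its expected cost is finite when $v$ is summable over the negative
integers, which is the case for $\beta>2$. Apart from access to $F$ and to
conditioned increments, it needs only $\mu$, $\beta$ and an upper bound on one
moment. The value of $b$ in \eqref{eq:b} was chosen to keep the proof short and
is very conservative. Any $b$ for which the conclusion of Lemma~\ref{lem:super}
holds will do. We make no claim about practical speed relative to \cite{BW15}.

\appendix
\section*{APPENDIX}
\section{Proof of Lemma~\ref{lem:super}}

\begin{proof}
Put $\varepsilon=b^{-\gamma/2}$. Then $b^{-\gamma}\le\varepsilon$, and
\eqref{eq:b} says that $50B\varepsilon\le\gamma$. By \eqref{eq:round} and
$EX=0$,
\begin{equation}\label{eq:drift}
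E\xi\le-1+E(1-X-b)^+\le-1+E\big[|X|+2;\,|X|+2>b\big]\le-1+B\varepsilon<0 .
\end{equation}

Fix $s\le0$ and put $y=b-s\ge b$. For an integer $j\ge-b$, let
\[
r(j)=\frac{v(s+j)}{v(s)}=\left(\frac{y}{\max\{y-j,\,b\}}\right)^{\gamma}.
\]
We claim that
\begin{equation}\label{eq:pointwise}
y\,(r(j)-1)\le\gamma j+48\,\varepsilon|j|^{\beta}.
\end{equation}

Suppose first that $j\le y/2$, so that $u=j/y\in[-1,1/2]$. As $\gamma\le2$, the
second derivative of $(1-u)^{-\gamma}$ is at most $6\cdot2^4=96$ on this
interval. Hence
\[
r(j)\le(1-u)^{-\gamma}\le1+\gamma u+48u^2 .
\]
Moreover $yu^2\le y|u|^{1+\gamma/2}=y^{-\gamma/2}|j|^{1+\gamma/2}\le
\varepsilon|j|^\beta$, where the last step uses that $j$ is an integer. This
gives \eqref{eq:pointwise}.

If instead $j>y/2$, then
$y\,r(j)\le y^{\beta}b^{-\gamma}\le(2j)^\beta\varepsilon\le8\varepsilon j^\beta$
and $\gamma j>0$, so \eqref{eq:pointwise} holds again.

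Put $j=\xi$ in \eqref{eq:pointwise} and take expectations. Using
\eqref{eq:drift}, $E|\xi|^\beta\le B$ and $\gamma\le2$, we obtain
\[
y\,(Er(\xi)-1)\le\gamma(-1+B\varepsilon)+48B\varepsilon
\le-\gamma+50B\varepsilon\le0 .
\]
Thus $Ev(s+\xi)\le v(s)$.
\end{proof}

\end{document}
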